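\documentclass{amsart}
\usepackage{amssymb}
\title{Kronecker-Weber in class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\Qabx}{\QQ^{\mathrm{ab}\times}}
\newcommand{\Qeps}{\QQ^{\mathrm{ab}+\epsilon}}
\newcommand{\Qtwo}{\QQ^{(2)}}
\newcommand{\DDD}{{\mathbf D}}
\newcommand{\gbold}{{\mathbf g}}
\newcommand{\abold}{{\mathbf a}}
\newcommand{\PPP}{{\mathfrak P}}
\newcommand{\rrr}{{\mathfrak r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[subsubsection]{Remark}

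\begin{document}

\begin{abstract}
Let $\Qtwo$ be the largest Galois extension of $\QQ$ in whose Galois group all commutators are central. Anderson generated the part of $\Qtwo$ of exponent $2$ over $\Qab$ by fourth roots of primes and square roots of sine-monomials. We give explicit independent generators for the whole of $\Qtwo$. The new generators are roots of monomials in Gauss sums. Each belongs to a pair of primes and is a unit away from that pair. We also prove that sine-monomials cannot reach beyond Anderson's field, and that in nilpotency class three the roots of cyclotomic numbers supported at the ramified primes no longer suffice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Galois extension has \emph{class at most two} if all commutators in its Galois group are central. Let $\QQbar$ be the field of algebraic numbers in $\CC$, and let $\Qtwo\subset\QQbar$ be the compositum of all extensions of $\QQ$ of class at most two. It contains the maximal abelian extension $\Qab$, which by the Kronecker-Weber theorem is generated by the roots of unity. Anderson \cite{Anderson}, building on work of Das \cite{Das}, found generators for the largest subfield $\Qeps$ of $\Qtwo$ of exponent $2$ over $\Qab$. In this paper we remove the restriction on the exponent and write down generators for $\Qtwo$ itself.

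To state the result we need some notation, which stays in force throughout. Put
$$A:=\Gal(\Qab/\QQ),\qquad S:=\{-1\}\cup\{\text{prime numbers}\},$$
and write $\mu_m$ for the group of $m$th roots of unity. For each odd prime $r$ choose a primitive root $t_r>0$ modulo $r^2$, and put $t_2:=5$. Let $\sigma_r\in A$ raise the roots of unity of $r$-power order to the power $t_r$ and fix those of order prime to $r$. Let $\sigma_{-1}\in A$ be complex conjugation.

For each prime $r$ choose a prime $\PPP_r$ of $\QQbar$ above $r$. Let $v_r$ be its valuation, with $v_r(r)=1$, and let $\omega_r$ be the Teichm\"uller character of its residue field. For a power $Q$ of $r$ and $\xi\in\frac1{Q-1}\ZZ/\ZZ$ we have the Gauss sum
$$g_Q(\xi):=-\sum_{z\in\FF_Q^\times}\omega_r(z)^{-(Q-1)\xi}\,e^{2\pi i\Tr(z)/r},$$
where $\Tr$ is the trace from $\FF_Q$ to $\FF_r$.

Now fix a prime $\ell$. The following objects depend on $\ell$, although the notation does not show it. For $r\in S\setminus\{\ell\}$ let $n_r$ be the largest power of $\ell$ dividing $r-1$, and put
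$$n_\ell:=\infty,\qquad n_{rs}:=\min(n_r,n_s),\qquad c:=t_\ell,\qquad
w:=\begin{cases}2&\text{if $\ell>2$,}\\1&\text{if $\ell=2$.}\end{cases}$$
For $a$ prime to $\ell$, let $\gamma_a\in A$ raise the roots of unity of $\ell$-power order to the power $a$ and fix those of order prime to $\ell$. Thus $\gamma_c=\sigma_\ell$. For a power $N>2$ of $\ell$, let $C_N$ be the set of integers $0<a<N$ congruent modulo $N$ to a power of $c$. This means that $\ell\nmid a$ if $\ell>2$, and that $a\equiv1\bmod4$ if $\ell=2$. Put
$$\Theta_N:=w\sum_{a\in C_N}\Bigl(\frac aN-\frac12\Bigr)\gamma_a^{-1}\in\ZZ[1/\ell][A],
\qquad
\gbold_r:=\Bigl(\frac{g_r(1/n_r)}{\sqrt r}\Bigr)^{w}\quad(2<n_r<\infty).$$
If $u\in\Qabx$ and $\ell^e\theta\in\ZZ[A]$, then $u^\theta$ stands for an $\ell^e$th root of $u^{\ell^e\theta}$. The choice of root never matters.

To each pair $\{r,s\}$ of distinct elements of $S$ with $n_{rs}>1$ we attach a number $\rho_{\ell;r,s}=\rho_{\ell;s,r}$. There are three cases.

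\medskip
\emph{The quadratic case: $n_{rs}=2$.} Here $\ell=2$ and we use Anderson's generators: $\sqrt[4]{s}$ if $r=-1$, and $\sqrt{\sin\abold_{rs}}$ if $r<s$ are primes. The sine-monomial $\sin\abold_{rs}$ is recalled in \S\ref{sub:Anderson}.

\medskip
\emph{The wild case: $\{r,s\}=\{\ell,q\}$ with $n_q>2$.} Put
\begin{equation}\label{eq:wilddef}
\rho_{\ell;\ell,q}:=\gbold_q^{\,\Theta_{n_q}}.
\end{equation}
For example, $\rho_{3;3,7}$ and $\rho_{2;2,5}$ generate the same extensions of $\Qab$ as
$$\sqrt[9]{\frac{2+\sqrt{-3}}{2-\sqrt{-3}}}\qquad\text{and}\qquad\sqrt[16]{\frac{2+i}{2-i}},$$
respectively.

\medskip
\emph{The tame case: $\{r,s\}=\{p,q\}$ with $2<n_q\le n_p<\infty$.} (If $n_p=n_q$, choose either labelling.) Put $N:=n_pn_q$, $Q:=q^{p-1}$ and
\begin{equation}\label{eq:EJ}
E:=\frac{g_Q\bigl(\frac1N+\frac1p\bigr)}{g_Q\bigl(\frac1p\bigr)},\qquad
J:=E^{c-\gamma_c},\qquad
\Delta:=\prod_{i=1}^{p-2}\bigl(\sigma_p^iJ\bigr)^i.
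\end{equation}
Define integers $\alpha_a$ and $0\le\beta_a<p-1$ by
\begin{equation}\label{eq:alphabeta}
\alpha_a:=v_q(\gamma_a\Delta),\qquad t_p^{\beta_a}\equiv\gamma_aJ\bmod\PPP_p.
\end{equation}
These are finite sums of fractional parts and discrete logarithms of Jacobi sums, respectively; see \S\ref{sub:tamedata}. Put
\begin{equation}\label{eq:tamedef}
\rho_{\ell;p,q}:=\Biggl(\Delta^{\Theta_N}
\prod_{a\in C_{n_q}}\bigl(\gamma_a^{-1}\gbold_q\bigr)^{-\alpha_a}
\prod_{a\in C_{n_p}}\bigl(\gamma_a^{-1}\gbold_p\bigr)^{\beta_a}\Biggr)^{1/n_p}.
\end{equation}

\begin{Theorem}\label{thm:main}
One has
$$\Qtwo=\Qab\bigl(\rho_{\ell;r,s}\;:\;\ell\text{ prime},\ \{r,s\}\subset S,\ r\ne s,\ n_{rs}>1\bigr).$$
The number $\rho_{\ell;r,s}$ generates a cyclic extension of $\Qab$ of degree exactly $n_{rs}$, and $\Gal(\Qtwo/\Qab)$ is the direct product of the Galois groups of these extensions.
\end{Theorem}

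The proof computes the action of every commutator on every generator. The outcome is recorded in the ``Wild Formula'' (\S\ref{sub:wild}) and the ``Tame Formula'' (\S\ref{sub:tame}). No auxiliary primes enter the construction: $\rho_{\ell;r,s}$ is a unit at all primes outside $\{r,s\}$. This gives control of ramification. We impose no condition at the infinite place.

\begin{Theorem}\label{thm:ram}
Let $\Sigma$ be a nonempty set of primes and let $\Qtwo_\Sigma$ be the largest subfield of $\Qtwo$ unramified outside $\Sigma$. Let $R_\Sigma$ be the set of all the numbers $\rho_{\ell;r,s}$ with $r,s\in\Sigma\cup\{-1\}$; these are roots of $\Sigma$-units of $\Qab$. Then
$$\Qtwo_\Sigma\subset\Qab(R_\Sigma).$$
If $\Sigma$ contains the prime divisors of $p-1$ for every $p\in\Sigma$, then $\Qtwo_\Sigma$ is generated over $\QQ$ by $R_\Sigma$ and the roots of unity of $p$-power order for $p\in\Sigma$.
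\end{Theorem}

It is natural to ask for the same statement in every nilpotency class. It is already false in class three.

\begin{Theorem}\label{thm:three}
Let $\ell$ be an odd prime and let $p\equiv1\bmod\ell^2$ be a prime. Let $\Sigma$ be a set of primes containing $\ell$ and $p$, and no other prime congruent to $1$ modulo $\ell$. There is a finite Galois $\ell$-extension of $\QQ$ of class three, unramified outside $\{\ell,p\}$, which does not lie in the field generated by all roots of $\Sigma$-units of $\Qab$ and all roots of real numbers in $\Qab$.
\end{Theorem}

One may take $\ell=3$, $p=19$ and $\Sigma=\{2,3,19\}$. We do not know an explicit description, of some other kind, of the maximal extension of class three.

The structure of the group $\Gal(\Qtwo/\QQ)$ was known before. It was studied by Fr\"ohlich \cite{Frohlich} and described by Berrevoets \cite{Berrevoets}; see also Koymans and Pagano \cite{KP}. In particular, the isomorphism $\Gal(\Qtwo/\Qab)\cong\bigwedge^2A$ implicit in Theorem~\ref{thm:main} follows from Tate's theorem that $H^2(\Gal(\QQbar/\QQ),\QQ/\ZZ)=0$ (see \cite[\S6]{Serre} and \cite[\S1.4]{KP}). We do not use Tate's theorem. What is new is the list of generators. Anderson's theorem was adapted to cyclotomic fields of finite degree by Yin and Zhang \cite{YZ}, still in exponent $2$, and to rational function fields by Bae and Yin \cite{BY}. We know of no earlier list of generators for $\Qtwo$, or for its $\ell$-part for any prime $\ell$.

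Our plan follows Anderson's: embed the relevant Kummer group in a group of alternating forms, and find a preimage for each basic form. The Commutator Formula of \S\ref{sub:comm} is his Log Wedge Formula with a cyclotomic twist. The twist is invisible in exponent $2$. In higher exponent it rules out sine-monomials altogether (Proposition~\ref{prop:real}), and this is why Gauss sums appear.

Two further ideas are borrowed. The number $\Delta$ is a derivative in the sense of Kolyvagin's Euler system of Gauss sums, and the calculation of valuations in \S\ref{sub:kappa} is the usual one from that theory \cite{Kolyvagin,Rubin}. The operator $\Theta_N$ serves as an inverse of $c-\gamma_c$ up to a harmless factor; inverting such a twisted operator is the idea of a lemma of Tate \cite{Tate}.

\section{Kummer-theoretical background}

\subsection{Radicals}\label{sub:radicals}
Put $G:=\Gal(\QQbar/\QQ)$ and $G':=\Gal(\QQbar/\Qab)$. A \emph{radical} is a number $y\in\QQbar^\times$ with $y^m\in\Qab$ for some $m\ge1$. It is an \emph{$\ell$-radical} if $m$ can be taken to be a power of $\ell$. We write $y\sim y'$ if $y/y'$ is a root of unity. The radicals modulo roots of unity form the $\QQ[A]$-module
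$$V:=\Qabx\otimes\QQ,$$
which we write multiplicatively.

Since $A$ is abelian, all conjugates of a radical of absolute value $1$ have absolute value $1$. By Kronecker's theorem, such a radical is determined up to $\sim$ by its valuations.

Let $X$ be the group of continuous characters $G'\to\CC^\times$. By Kummer theory the rule
$$\chi_y(\eta):=\eta(y)/y\qquad(\eta\in G')$$
maps the group of radicals onto $X$, with kernel $\Qabx$. The group $A$ acts on $X$ by $\chi^\sigma(\eta):=\chi(\tilde\sigma^{-1}\eta\tilde\sigma)$, where $\tilde\sigma\in G$ is any lift of $\sigma$. Directly from the definitions,
\begin{equation}\label{eq:twist}
\chi_{\tilde\sigma y}=\sigma\circ\chi_y^\sigma.
\end{equation}
The field $\Qtwo$ is the fixed field of $[G,G']$. Hence the character group of $\Gal(\Qtwo/\Qab)$ is $X^A$, and a radical $y$ lies in $\Qtwo$ if and only if $\chi_y\in X^A$.

\subsection{The map $\DDD$}
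By the Kronecker-Weber theorem, $A$ is the direct product of the closed subgroups generated by the $\sigma_r$ for $r\in S$. The $\ell$-part of the subgroup generated by $\sigma_r$ has order $n_r$. If $r$ is prime, then $\sigma_r$ lies in the inertia group at $r$.

Let $X_\ell$ be the $\ell$-primary part of $X$. For $\chi\in X_\ell^A$ and $r,s\in S$ put
$$\DDD_{rs}(\chi):=\chi\bigl(\tilde\sigma_r^{-1}\tilde\sigma_s^{-1}\tilde\sigma_r\tilde\sigma_s\bigr).$$
For an $\ell$-radical $y\in\Qtwo$ we write $\DDD_{rs}(y)$ in place of $\DDD_{rs}(\chi_y)$.

\begin{Proposition}\label{prop:inj}
The numbers $\DDD_{rs}(\chi)$ do not depend on the lifts, and they define an injective homomorphism
$$\DDD:X_\ell^A\longrightarrow\bigoplus_{r<s}\mu_{n_{rs}}.$$
\end{Proposition}

\begin{proof}
In $G/\ker\chi$ all commutators are central. So $(\sigma,\tau)\mapsto\chi(\sigma^{-1}\tau^{-1}\sigma\tau)$ is bimultiplicative and descends to an alternating form on $A$. By continuity the form factors through a finite quotient of $A$, in which almost all $\sigma_r$ vanish. Its values have $\ell$-power order, so $\DDD_{rs}(\chi)$ is killed by $n_{rs}$. If all $\DDD_{rs}(\chi)$ equal $1$, then $\chi$ kills every commutator. The commutators generate $G'$ topologically, so then $\chi=1$.
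\end{proof}

\subsection{The Commutator Formula}\label{sub:comm}
Put $k_{-1}:=-1$, $k_\ell:=c$, and $k_r:=1$ for the other $r\in S$. Then $\sigma_r$ raises every root of unity of $\ell$-power order to the power $k_r$. Let $y$ be an $\ell$-radical, and suppose given numbers $z_r\in\Qabx$ such that
\begin{equation}\label{eq:z}
y^{\sigma_r-k_r}\sim z_r\qquad(r\in S).
\end{equation}
We claim that $y\in\Qtwo$ and that
\begin{equation}\label{eq:comm}
\DDD_{rs}(y)^{k_rk_s}=\text{the $\ell$-primary part of the root of unity }\ \frac{z_s^{\,\sigma_r-k_r}}{z_r^{\,\sigma_s-k_s}}.
\end{equation}
We call this the \emph{Commutator Formula}.

By \eqref{eq:twist} and \eqref{eq:z} one has $(\chi_y^{\sigma_r})^{k_r}=\chi_y^{k_r}$. As $k_r$ is prime to $\ell$, the character $\chi_y$ is fixed by every $\sigma_r$, hence by $A$. So $y\in\Qtwo$.

The operator $\sigma_r-k_r$ kills the roots of unity of $\ell$-power order. Therefore the right side of \eqref{eq:comm} does not change when $z_r$ and $z_s$ are multiplied by roots of unity, and we may assume that $\tilde\sigma_ry=z_ry^{k_r}$ for all $r$. Then
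$$\tilde\sigma_r\tilde\sigma_sy=(\sigma_rz_s)\,z_r^{k_s}\,y^{k_rk_s},\qquad
\tilde\sigma_s\tilde\sigma_ry=(\sigma_sz_r)\,z_s^{k_r}\,y^{k_rk_s}.$$
On the other hand
$$\tilde\sigma_r\tilde\sigma_sy=\tilde\sigma_s\tilde\sigma_r\bigl(\DDD_{rs}(y)\,y\bigr)=\DDD_{rs}(y)^{k_rk_s}\,\tilde\sigma_s\tilde\sigma_ry.$$
Comparison gives \eqref{eq:comm}.

\subsection{Anderson's theorem}\label{sub:Anderson}
Write $\|\xi\|:=|1-e^{2\pi i\xi}|$. For odd primes $p<q$, Anderson's sine-monomial is $\sin\abold_{pq}=f(p,q)/f(q,p)$, where
$$f(p,q):=\prod_{j=1}^{(p-1)/2}\frac{\|j/p\|}{\prod_{k=0}^{(q-1)/2}\|\frac{j}{pq}+\frac kq\|}.$$
For an odd prime $q$ one has
$$\sin\abold_{2q}=\frac{\|1/4\|}{\prod_{k=0}^{(q-1)/2}\|\frac1{4q}+\frac kq\|}\;
\prod_{j=1}^{(q-1)/2}\frac{\|\frac j{2q}\|\,\|\frac{2j-1}{4q}\|}{\|\frac jq\|\,\|\frac{2j-1}{2q}\|}.$$
In both cases $\sin\abold_{pq}$ is a $\{p,q\}$-unit of $\QQ(\mu_{4pq})$.

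We use the following result, which combines the Auxiliary Formula and the Main Formula of \cite[\S3.4, \S4.3.4]{Anderson}. Take $\ell=2$.
\begin{quote}
For each prime $q$, the number $\sqrt[4]q$ lies in $\Qtwo$, and $\DDD_{rs}(\sqrt[4]q)$ equals $-1$ if $\{r,s\}=\{-1,q\}$ and $1$ otherwise. For primes $p<q$, the number $\sqrt{\sin\abold_{pq}}$ lies in $\Qtwo$, and $\DDD_{rs}(\sqrt{\sin\abold_{pq}})$ equals $-1$ if $\{r,s\}=\{p,q\}$ and $1$ otherwise.
\end{quote}
To compare notations, observe that for $y=\sqrt u$ the last calculation of \S\ref{sub:comm} is valid with all $k_r$ replaced by $1$. It then shows that $\DDD_{rs}(\sqrt u)$ is the sign called $\alpha_{r,s}$ in \cite[\S3.3]{Anderson}.

\section{Gauss sums and Stickelberger elements}

From now on $\ell$ is a fixed prime. Note that a prime $r$ with $2<n_r<\infty$ generates the group $1+n_r\ZZ_\ell$ topologically.

\subsection{Classical facts}
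Let $Q=r^f$ with $r$ prime, and let $\langle\xi\rangle\in[0,1)$ denote the fractional part of $\xi$. We use the following properties of Gauss sums; see \cite[Chap.~11]{BEW} and \cite[Chap.~6]{Washington}.
\begin{itemize}
\item[(G1)] $g_Q(0)=1$, and $|g_Q(\xi)|^2=Q$ for $\xi\neq0$. In particular $g_Q(\xi)$ is a unit outside $r$.
\item[(G2)] $g_Q(r\xi)=g_Q(\xi)$ and $\sigma_rg_Q(\xi)=\omega_r(t_r)^{(Q-1)\xi}g_Q(\xi)$. If $\sigma\in A$ fixes $\mu_r$ pointwise and raises $\mu_{Q-1}$ to the power $k$, then $\sigma g_Q(\xi)=g_Q(k\xi)$.
\item[(G3)] If the order of $\xi-\xi'$ is a power of a prime $s$, then $g_Q(\xi)\equiv g_Q(\xi')$ modulo every prime above $s$.
\item[(G4)] (Stickelberger.) $v_r(g_Q(\xi))=\sum_{j=0}^{f-1}\langle r^j\xi\rangle$.
\item[(G5)] (Hasse-Davenport.) If $m$ divides $Q-1$, then
$$\prod_{b=0}^{m-1}\frac{g_Q(\xi+b/m)}{g_Q(b/m)}=\omega_r(m)^{(Q-1)m\xi}\,g_Q(m\xi).$$
\end{itemize}

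\begin{Lemma}\label{lem:U}
Let $N>2$ be a power of $\ell$ and put
$$U_N:=w\sum_{a\in C_N}\Bigl(\Bigl\lfloor\frac{ca}N\Bigr\rfloor-\frac{c-1}2\Bigr)\gamma_a^{-1}\in\ZZ[A].$$
\begin{enumerate}
\item If $u\in\QQ(\mu_{Nm})^\times$ with $\ell\nmid m$, then $u^{(c-\gamma_c)\Theta_N}\sim u^{U_N}$.
\item The operator $U_N$ acts on $\mu_N$ as an automorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
The coefficients of $U_N$ are integers because $w(c-1)$ is even.

1. The number $\gamma_au$ depends only on $a\bmod N$. Reading indices modulo $N$, the coefficient of $\gamma_a^{-1}$ in $(c-\gamma_c)\Theta_N$ is
$$wc\Bigl(\frac aN-\frac12\Bigr)-w\Bigl(\Bigl\langle\frac{ca}N\Bigr\rangle-\frac12\Bigr)=w\Bigl(\Bigl\lfloor\frac{ca}N\Bigr\rfloor-\frac{c-1}2\Bigr).$$

2. We must show that
$$w\sum_{a\in C_N}\Bigl\lfloor\frac{ca}N\Bigr\rfloor a^{-1}-\frac{w(c-1)}2\sum_{a\in C_N}a^{-1}$$
is an $\ell$-adic unit. The second term is divisible by $\ell$. For $\ell=2$ this is because $c=5$, and for $\ell>2$ one pairs $a$ with $N-a$. For the first term we use the classical argument for Fermat quotients. Let $d:=\#C_N$ be the order of $c$ modulo $N$. The numbers $ca-N\lfloor ca/N\rfloor$ run through $C_N$ as $a$ does. Taking their product gives
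$$c^{-d}=\prod_{a\in C_N}\Bigl(1-\frac N{ca}\Bigl\lfloor\frac{ca}N\Bigr\rfloor\Bigr)\equiv1-\frac Nc\sum_{a\in C_N}\Bigl\lfloor\frac{ca}N\Bigr\rfloor a^{-1}\bmod N^2\ZZ_\ell.$$
The order of $c$ modulo $N\ell$ is $d\ell$. So $c^d\not\equiv1\bmod N\ell$, and the last sum is a unit.
\end{proof}

\begin{Lemma}\label{lem:Stick}
Let $N>2$ be a power of $\ell$ and put $K:=\QQ(\mu_N)$. If $\ell>2$, let $\mathcal P$ be the set of primes $\rrr$ of $K$ with $\rrr\ne\bar\rrr$. If $\ell=2$, let $\mathcal P$ contain exactly one member of each pair $\{\rrr,\bar\rrr\}$ of such primes. There are numbers $\gbold(\rrr)\in\Qabx$ for $\rrr\in\mathcal P$ with the following properties.
\begin{enumerate}
\item Let $\kappa\in K^\times$, and if $\ell=2$ assume that $|\kappa|=1$. Then
$$\kappa^{\Theta_N}\sim\prod_{\rrr\in\mathcal P}\gbold(\rrr)^{\ord_\rrr\kappa}.$$
\item If $2<n_r\le N$ and $\rrr=\gamma_a^{-1}(\PPP_r\cap K)$ lies in $\mathcal P$, then $\gbold(\rrr)\sim\gamma_a^{-1}\gbold_r$.
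\end{enumerate}
\end{Lemma}

\begin{proof}
A nonzero number with a power in $K$ has a divisor on $K$ with rational coefficients, which we write additively. In $\QQ[\Gal(K/\QQ)]$ put
$$\Theta^*:=w\sum_{a\in(\ZZ/N\ZZ)^\times}\Bigl(\Bigl\langle\frac aN\Bigr\rangle-\frac12\Bigr)\gamma_a^{-1}.$$
In this ring $\gamma_{-1}$ is complex conjugation and $(1+\gamma_{-1})\Theta^*=0$. Moreover $\Theta^*=\Theta_N$ if $\ell>2$, and $\Theta^*=(1-\gamma_{-1})\Theta_N$ if $\ell=2$.

Let $r\ne\ell$ be prime, let $Q=r^f$ be the norm of $\rrr_0:=\PPP_r\cap K$, and put $h:=(g_Q(1/N)/\sqrt Q)^w\in\Qabx$. By (G1) and (G2), $h$ has absolute value $1$, is a unit outside $r$, and has a power in $K$. By (G4),
\begin{equation}\label{eq:vh}
v_r(\gamma_ah)=w\sum_{j=0}^{f-1}\Bigl(\Bigl\langle\frac{r^ja}N\Bigr\rangle-\frac12\Bigr).
\end{equation}
This says that $h$ has divisor $\Theta^*\rrr_0$. The prime of $K$ above $\ell$ is not in $\mathcal P$. So, taking conjugates of the numbers $h$, we get for every $\rrr\in\mathcal P$ a number $\gbold(\rrr)\in\Qabx$ of absolute value $1$ with divisor $\Theta^*\rrr$.

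1. Both sides have absolute value $1$, so it suffices to compare divisors. If $\ell>2$ they agree because $\Theta^*$ kills every prime with $\rrr=\bar\rrr$. If $\ell=2$, the divisor of $\kappa$ is $\sum_{\rrr\in\mathcal P}(\ord_\rrr\kappa)(\rrr-\bar\rrr)$, and $\Theta_N(\rrr-\bar\rrr)=\Theta^*\rrr$.

2. Here the numbers $r^ja$ run once through the classes modulo $N$ that are congruent to $a$ modulo $n_r$. So the right side of \eqref{eq:vh} equals $w(\langle a/n_r\rangle-\frac12)$, which is $v_r(\gamma_a\gbold_r)$ by (G4). Hence $h$ and $\gbold_r$ have the same divisor, and $h\sim\gbold_r$.
\end{proof}

\subsection{The Wild Formula}\label{sub:wild}
Let $q$ be a prime with $2<n_q<\infty$. Put $U:=U_{n_q}$ and let $\rho:=\rho_{\ell;\ell,q}$ be as in \eqref{eq:wilddef}. The number $\gbold_q$ has absolute value $1$ and lies in $\QQ(\mu_{n_qq})$. (If $\ell=2$, then $q\equiv1\bmod4$, so that $\sqrt q\in\QQ(\mu_q)$.) By (G2),
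$$\zeta:=\gbold_q^{\sigma_q-1}=\bigl(-\omega_q(t_q)^{(q-1)/n_q}\bigr)^w,$$
which is a root of unity of order exactly $n_q$.

By Lemma~\ref{lem:U}(1), condition \eqref{eq:z} holds for $y=\rho$ with
$$z_\ell=\gbold_q^{-U},\qquad z_r=1\quad(r\ne\ell).$$
One has $z_\ell^{\sigma_q-1}=\zeta^{-U}$, and $z_\ell^{\sigma_s-k_s}=1$ for $s\notin\{\ell,q\}$. The Commutator Formula now shows that $\rho\in\Qtwo$ and gives the \emph{Wild Formula}
$$\DDD_{\ell q}(\rho)^c=\zeta^{U},\qquad \DDD_{rs}(\rho)=1\quad\text{if }\{r,s\}\ne\{\ell,q\}.$$
By Lemma~\ref{lem:U}(2), $\DDD_{\ell q}(\rho)$ generates $\mu_{n_q}$.

\section{The Tame Formula and its consequences}

\subsection{The data}\label{sub:tamedata}
Let $p,q$ be distinct primes with $2<n_q\le n_p<\infty$. Let $N$, $Q$, $E$, $J$ and $\Delta$ be as in \eqref{eq:EJ}, and put
$$K:=\QQ(\mu_N),\qquad L:=\QQ(\mu_{Np}),\qquad\Theta:=\Theta_N,\qquad U:=U_N.$$
The group $\Gal(L/K)$ is cyclic of order $p-1$ and is generated by $\sigma_p$.

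\subsubsection{}
Since $q$ generates $1+n_q\ZZ_\ell$, the largest power of $\ell$ dividing $Q-1=q^{p-1}-1$ is $n_qn_p=N$. Also $p$ divides $Q-1$. So $E$ is defined. It lies in $\QQ(\mu_{Npq})$, has absolute value $1$, and is a unit outside $q$. By (G2),
\begin{equation}\label{eq:zeta}
\zeta:=E^{\sigma_q-1}=\omega_q(t_q)^{(Q-1)/N}.
\end{equation}
Now $\omega_q(t_q)$ has order $q-1$, and $(Q-1)/N$ is the prime-to-$\ell$ part of $Q-1$. Hence $\zeta$ has order exactly $n_q$. It follows that $J^{\sigma_q-1}=\zeta^{c-\gamma_c}=1$. Thus $J$ and $\Delta$ lie in $L$. They too have absolute value $1$ and are units outside $q$.

\subsubsection{}
Since $q$ is unramified in $L$, the number $\alpha_a$ of \eqref{eq:alphabeta} is an integer. By (G4), with $\lambda(\xi):=\sum_{j=0}^{p-2}\langle q^j\xi\rangle$, one has
$$\alpha_a=\sum_{i=1}^{p-2}i\left(c\,\lambda\Bigl(\frac aN+\frac{t_p^i}p\Bigr)-\lambda\Bigl(\frac{ca}N+\frac{t_p^i}p\Bigr)-(c-1)\lambda\Bigl(\frac{t_p^i}p\Bigr)\right).$$
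By (G3), the congruence defining $\beta_a$ can be written
$$t_p^{\beta_a}\equiv\frac{g_Q(a/N)^c}{g_Q(ca/N)}\bmod\PPP_p.$$
We show in \S\ref{sub:kappa} that it has a solution.

\subsection{Statement of the Tame Formula}\label{sub:tame}
Let $\rho:=\rho_{\ell;p,q}$ be the $\ell$-radical \eqref{eq:tamedef}, and let $\zeta$ be as in \eqref{eq:zeta}. We prove in \S\ref{sec:proof} that $\rho\in\Qtwo$ and that
$$\DDD_{pq}(\rho)=\zeta^{-U(p-1)/n_p},\qquad\DDD_{rs}(\rho)=1\quad\text{if }\{r,s\}\ne\{p,q\}.$$
This is the \emph{Tame Formula}. By Lemma~\ref{lem:U}(2), it implies that $\DDD_{pq}(\rho)$ generates $\mu_{n_q}$.

\subsection{Deduction of Theorem~\ref{thm:main}}
Let $\{r,s\}$ be any pair with $n_{rs}>1$. By Anderson's theorem, the Wild Formula or the Tame Formula, according to the case, $\rho_{\ell;r,s}$ lies in $\Qtwo$ and $\DDD$ sends its character to a generator of the summand $\mu_{n_{rs}}$ indexed by $\{r,s\}$. By Proposition~\ref{prop:inj}, $\DDD$ is therefore an isomorphism. So $X_\ell^A$ is the direct sum of the cyclic groups generated by these characters, and their orders are the numbers $n_{rs}$. Sum over $\ell$ and recall that $X^A$ is the character group of $\Gal(\Qtwo/\Qab)$. The theorem follows. \qed

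\subsection{Deduction of Theorem~\ref{thm:ram}}
Let $\chi\in X_\ell^A$ be a character of the group $\Gal(\Qtwo_\Sigma\Qab/\Qab)$, and let $r\notin\Sigma$ be prime. Choose the lift $\tilde\sigma_r$ in an inertia group at $r$. It acts trivially on $\Qtwo_\Sigma$, so its commutator with any element of $G$ acts trivially on $\Qtwo_\Sigma\Qab$. Hence $\DDD_{rs}(\chi)=1$ for all $s$. It follows that $\chi$ lies in the group generated by the characters of the members of $R_\Sigma$. This proves the inclusion.

Now assume the additional hypothesis on $\Sigma$. It implies that $2\in\Sigma$, and that $\ell\in\Sigma$ whenever $\rho_{\ell;r,s}\in R_\Sigma$. Let $F_0$ be the field generated by the roots of unity of $p$-power order for $p\in\Sigma$, so that $F_0=\Qtwo_\Sigma\cap\Qab$. Put $F:=F_0(R_\Sigma)$. Each $\rho_{\ell;r,s}\in R_\Sigma$ is an $\ell^e$th root of a $\Sigma$-unit of $F_0$ for some $e$. So $F$ is unramified outside $\Sigma$, and
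$$F\subset\Qtwo_\Sigma\subset F\Qab.$$
By Galois theory, $\Qtwo_\Sigma=F\cdot(\Qtwo_\Sigma\cap\Qab)=F$. \qed

\section{Proof of the Tame Formula}\label{sec:proof}

We keep the notation of \S\ref{sub:tamedata}. We first find $x\in L^\times$ of absolute value $1$ with $x^{\sigma_p-1}=J$. The Commutator Formula applies directly to $x^\Theta$. We then identify $\rho_{\ell;p,q}$, modulo $\Qabx$, with a power of $x^\Theta$.

\subsection{The primes of $K$ above $p$ and $q$}\label{sub:primes}
Let $r\in\{p,q\}$. The decomposition group of $r$ in $\Gal(K/\QQ)$ consists of the $\gamma_a$ with $a\equiv1\bmod n_r$. So the primes of $K$ above $r$ are the distinct primes
$$\rrr_a:=\gamma_a^{-1}(\PPP_r\cap K)\qquad\bigl(a\in(\ZZ/n_r\ZZ)^\times\bigr).$$
One has $\bar\rrr_a=\rrr_{-a}\ne\rrr_a$ because $n_r>2$. For $\kappa\in K^\times$ one has $\ord_{\rrr_a}\kappa=v_r(\gamma_a\kappa)$.

\subsection{The norm of $J$}
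Apply (G5) with $m=p$ and $\xi=1/N$, and remove the factor with $b=0$. This gives
$$\prod_{i=0}^{p-2}\sigma_p^iE=\omega_q(p)^{(Q-1)p/N}\;\frac{g_Q(p/N)}{g_Q(1/N)}.$$
Because $n_q\le n_p$, the prime $p$ is congruent modulo $N$ to a power of $q$. So $g_Q(p/N)=g_Q(1/N)$ by (G2). The right side therefore lies in $\mu_N$ and is killed by $c-\gamma_c$. We conclude that
\begin{equation}\label{eq:norm}
\prod_{i=0}^{p-2}\sigma_p^iJ=1.
\end{equation}

\begin{Proposition}\label{prop:x}
There exists $x\in L^\times$ with $x^{\sigma_p-1}=J$ and $x\bar x=1$.
\end{Proposition}

\begin{proof}
Form the Lagrange resolvent
\begin{equation}\label{eq:B}
B:=\sum_{j=0}^{p-2}e^{2\pi it_p^j/p}\prod_{k=0}^{j-1}\sigma_p^kJ\in L.
\end{equation}
By (G3), every conjugate of $E$ is congruent to $1$ modulo $\PPP_\ell$. Hence $B\equiv-1\bmod\PPP_\ell$, and so $B\ne0$. By \eqref{eq:norm} one has $J\cdot\sigma_pB=B$.

Since $J\bar J=1$, the number $b:=B\bar B$ is fixed by $\sigma_p$. So it is a totally positive element of the real subfield $K^+$ of $K$. We claim that $b$ is a norm from $K$.

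It is a local norm at the real places and at the places that split in $K$. Any other place of $K^+$ prime to $\ell$ is inert in $K$ and lies below a prime $\rrr=\bar\rrr$. By \S\ref{sub:primes}, $\rrr$ does not divide $pq$. So $\rrr$ is unramified in $L$, and $J$ is a unit above $\rrr$. The relation $J\cdot\sigma_pB=B$ then shows that $B$ has the same order at all primes of $L$ above $\rrr$. Complex conjugation permutes these primes, so $\ord_\rrr b$ is even. Thus $b$ is a local norm at this place too.

Only one place of $K^+$ lies above $\ell$, and $b$ is a local norm there by Hilbert's reciprocity law. By Hasse's norm theorem, $b=z\bar z$ for some $z\in K^\times$. Take $x:=z/B$.
\end{proof}

\subsection{The commutators of $x^\Theta$}\label{sub:xTheta}
Fix $x$ as in Proposition~\ref{prop:x} and put $y:=x^\Theta$. By Lemma~\ref{lem:U}(1),
$$y^{\sigma_\ell-c}\sim x^{-U},\qquad y^{\sigma_p-1}\sim J^\Theta\sim E^{(c-\gamma_c)\Theta}\sim E^U.$$
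Moreover $x^{\sigma_s-k_s}=1$ for all $s\in S\setminus\{\ell,p\}$. For $s=-1$ this is the condition $x\bar x=1$, and for the other $s$ it holds because $\sigma_s$ fixes $L$. So condition \eqref{eq:z} holds with
$$z_\ell=x^{-U},\qquad z_p=E^U,\qquad z_s=1\quad(s\notin\{\ell,p\}).$$
In particular $y\in\Qtwo$. We now evaluate the right side of \eqref{eq:comm}. One has
\begin{align*}
z_p^{\sigma_\ell-c}&=J^{-U}=z_\ell^{\sigma_p-1},\\
z_\ell^{\sigma_s-k_s}&=1\qquad(s\notin\{\ell,p\}),\\
z_p^{\sigma_s-k_s}&=1\qquad(s\notin\{\ell,p,q\}),\\
z_p^{\sigma_q-1}&=\zeta^U.
\end{align*}
The third line holds because $E\in\QQ(\mu_{Npq})$ and $E\bar E=1$, and the fourth is \eqref{eq:zeta}. The Commutator Formula gives
\begin{equation}\label{eq:Dy}
\DDD_{pq}(y)=\zeta^{-U},\qquad\DDD_{rs}(y)=1\quad\text{if }\{r,s\}\ne\{p,q\}.
\end{equation}

\subsection{Descent to $K$}\label{sub:kappa}
In the group ring of $\Gal(L/K)$ one has
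$$(\sigma_p-1)\sum_{i=1}^{p-2}i\sigma_p^i=(p-1)-\sum_{i=0}^{p-2}\sigma_p^i.$$
With \eqref{eq:norm} this gives $\Delta^{\sigma_p-1}=J^{p-1}$. Therefore
$$\kappa:=x^{p-1}/\Delta$$
lies in $K^\times$. It has absolute value $1$. We compute its divisor modulo $p-1$.

\subsubsection{}
The primes of $K$ not above $p$ are unramified in $L$, and $\Delta$ is a unit outside $q$. Hence
\begin{equation}\label{eq:valq}
\ord_\rrr\kappa\equiv0\quad(\rrr\nmid pq),\qquad v_q(\gamma_a\kappa)\equiv-\alpha_a\pmod{p-1}.
\end{equation}

\subsubsection{}
Above $p$ the extension $L/K$ is totally ramified, and $\varpi:=1-e^{2\pi i/p}$ is a uniformizer of $L$. Write $\gamma_ax=\varpi^mu$ with $u$ a unit at $\PPP_p$. Then $v_p(\gamma_a\kappa)=m$. Modulo $\PPP_p$ one has $\sigma_pu\equiv u$ and $\varpi^{\sigma_p-1}\equiv t_p$, so
$$\gamma_aJ=(\gamma_ax)^{\sigma_p-1}\equiv t_p^m\bmod\PPP_p.$$
This shows that $\beta_a$ exists, and that
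\begin{equation}\label{eq:valp}
v_p(\gamma_a\kappa)\equiv\beta_a\pmod{p-1}.
\end{equation}

\subsection{Conclusion}
Apply Lemma~\ref{lem:Stick} to $\kappa$. By \S\ref{sub:primes} we can choose $\mathcal P$ so that, for $r\in\{p,q\}$, its members above $r$ are exactly the primes $\rrr_a$ with $a\in C_{n_r}$. (For $\ell>2$ this is automatic.) By \eqref{eq:valq} and \eqref{eq:valp} there is $h\in\Qabx$ such that
$$\kappa^\Theta\sim h^{p-1}\prod_{a\in C_{n_q}}\bigl(\gamma_a^{-1}\gbold_q\bigr)^{-\alpha_a}\prod_{a\in C_{n_p}}\bigl(\gamma_a^{-1}\gbold_p\bigr)^{\beta_a}.$$
Multiply by $\Delta^\Theta$ and compare with \eqref{eq:tamedef}. The result is $y^{p-1}\sim h^{p-1}\rho_{\ell;p,q}^{\,n_p}$, that is,
$$\rho_{\ell;p,q}\sim(y/h)^{(p-1)/n_p}.$$
So the Kummer character of $\rho_{\ell;p,q}$ is $\chi_y^{(p-1)/n_p}$, and the Tame Formula follows from \eqref{eq:Dy}. \qed

\begin{Remark}
For odd $\ell$ the proof yields a second generator, which involves no discrete logarithms. One has $x=z/B$ with $z\in K^\times$, and $z^\Theta\in\Qab$ by Lemma~\ref{lem:Stick}. Therefore
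$$\Qab(\rho_{\ell;p,q})=\Qab\bigl(B^{\Theta_N}\bigr),$$
with $B$ given by \eqref{eq:B}. This has the same shape as \eqref{eq:wilddef}, since $B$ is a Gauss sum modulo $p$ in which the character has been replaced by a cocycle. For $\ell=2$ the argument does not apply, because $z$ need not have absolute value $1$.
\end{Remark}

\section{Two obstructions}

Let $W^+\subset V$ be the subspace fixed by $\sigma_{-1}$. It consists of the classes of the roots of nonzero real numbers in $\Qab$. In particular it contains the classes of all roots of sine-monomials and of units of $\Qab$.

\begin{Proposition}\label{prop:real}
One has $\Qtwo\cap\Qab(W^+)=\Qeps$.
\end{Proposition}

\begin{proof}
By Kummer theory the left side is generated over $\Qab$ by radicals $y\in\Qtwo$ with class in $W^+$. For such $y$, formula \eqref{eq:twist} with $\sigma=\sigma_{-1}$ gives $\chi_y=\chi_y^{-1}$. So $y^2\in\Qab$ and $y\in\Qeps$. Conversely, Anderson's generators of $\Qeps$ are real.
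\end{proof}

Theorem~\ref{thm:three} is immediate from the next two propositions. Let $\ell$, $p$ and $\Sigma$ be as in that theorem. Let $W\subset V$ be the $\QQ$-subspace spanned by $W^+$ and the $\Sigma$-units of $\Qab$.

\begin{Proposition}
Let $F\subset\Qab(W)$ be a finite Galois extension of $\QQ$ whose Galois group $\Pi$ is an $\ell$-group. Then every inertia group at $p$ in $\Pi$ centralizes $[\Pi,\Pi]$.
\end{Proposition}

\begin{proof}
For $r\in\Sigma$, let $W_r\subset V$ be spanned by the $\{r\}$-units of $\Qab$ of absolute value $1$. By finiteness of class numbers, every $\Sigma$-unit has a power which is a product of $\{r\}$-units with $r\in\Sigma$. Since $u^2=(u\bar u)(u/\bar u)$, we get
$$W=W^+\cdot\prod_{r\in\Sigma}W_r,$$
each element of $W$ involving only finitely many factors. All the factors are stable under $A$. An element of $W_r$ is determined by its valuations above $r$, so the decomposition group of $r$ in $A$ fixes $W_r$ pointwise.

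Let $k:A\to\ZZ_\ell^\times$ be the cyclotomic character. Every factor other than $W_p$ is fixed pointwise by some $\delta\in A$ with $k(\delta)\not\equiv1\bmod\ell$. Indeed, take $\sigma_{-1}$ for $W^+$, take $\sigma_\ell$ for $W_\ell$, and take a Frobenius element at $r$ for each remaining $W_r$. Let $\pi:V\to X_\ell$ send $y$ to the $\ell$-primary part of $\chi_y$. By \eqref{eq:twist}, the operator $\delta-k(\delta)^{-1}\in\ZZ_\ell[A]$ kills the image under $\pi$ of the corresponding factor.

The group $[\Pi,\Pi]=\Gal(F\Qab/\Qab)$ is abelian, and by Kummer theory its character group $Y$ is a finite $A$-submodule of $\pi(W)$. Since $A$ acts on $Y$ through an $\ell$-group, each operator $\delta-k(\delta)^{-1}$ is bijective on $Y$. Applying a product of finitely many of these operators, we find that $Y\subset\pi(W_p)$. The inertia group of $p$ in $A$ fixes $W_p$ pointwise and lies in the kernel of $k$. By \eqref{eq:twist} it acts trivially on $Y$, and hence on $[\Pi,\Pi]$.
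\end{proof}

\begin{Proposition}
There is a finite Galois $\ell$-extension of $\QQ$ of class three, unramified outside $\{\ell,p\}$, in whose Galois group an inertia group at $p$ does not centralize the commutator subgroup.
\end{Proposition}

\begin{proof}
We use Koch's presentation \cite[\S11.4]{Koch} of the Galois group of the maximal $\ell$-extension of $\QQ$ unramified outside $\{\ell,p\}$. This group is the quotient of the free pro-$\ell$ group $\Phi$ on two generators $\tau,\gamma$ by the single relation
$$R:=\tau^{-p}\phi\tau\phi^{-1}.$$
Here $\tau$ maps to a generator of an inertia group at $p$, and $\phi\in\Phi$ maps to a corresponding Frobenius element. The prime $p$ splits completely in the subfield of degree $\ell$ of $\QQ(\mu_{\ell^2})$. Hence
$$\phi\in\tau^{\ZZ_\ell}\gamma^{\ell\ZZ_\ell}[\Phi,\Phi].$$

Let $H$ be the largest quotient of $\Phi$ of class at most three whose commutator subgroup $H'$ is killed by $\ell$. Then $H'$ is abelian, and $(h-1)^2$ kills $H'$ for every $h\in H$. Since $\ell\ge3$, the operator $1+h+\dots+h^{\ell-1}=(h-1)^{\ell-1}$ also kills $H'$. It follows that every $\ell$th power in $H$ is central.

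Consequently $\tau^{1-p}$ is central in $H$, and $\tau^{-1}\phi\tau\phi^{-1}$ lies in the central subgroup $[H,H']$. So their product $R$ is central in $H$. The closed subgroup generated by $R$ is therefore normal. It injects into $H/H'\cong\ZZ_\ell^2$, where $R$ becomes $\tau^{1-p}$. Thus $H'$ injects into $H/\langle R\rangle$.

Finally, $\tau$ does not centralize $H'$. To see this, map $H$ onto the semidirect product of the additive group $\FF_\ell[T]/(T^3)$ by the multiplicative group generated by $1+T$, sending $\gamma$ to $1\in\FF_\ell[T]/(T^3)$ and $\tau$ to $1+T$. The image of $H'$ is the ideal $(T)$, on which $1+T$ acts nontrivially. A sufficiently large finite quotient of $H/\langle R\rangle$ is then the Galois group of an extension with the required properties.
\end{proof}

\end{document}
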